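\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{nt}{Remark}[section]

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}

\title{Commuting differential operators\\ and finite covers of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Kurke, Osipov and Zheglov attaches a projective variety, an ample
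divisor and a torsion free sheaf to a commutative ring of partial differential
operators, and computes the self-intersection index of the divisor. We give a
short proof of the whole theorem. The Rees ring of the ring of operators is
embedded in a matrix algebra over a polynomial ring. This presents the variety
as a finite cover of projective space, and the self-intersection formula
becomes a comparison of the dimensions of one vector space over two fields.
\end{abstract}

\section{Introduction}

This paper concerns the construction of geometric data from a commutative ring
of partial differential operators (PDOs) in $n$ variables.

For $n=1$ the subject goes back to Burchnall and Chaundy \cite{BC}: commuting
ordinary differential operators are functions on an algebraic curve, which is
completed by one point. Krichever \cite{Kr} extended part of this theory to
PDOs with constant principal symbols; see also \cite{Zh1}. Kurke, Osipov and
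Zheglov \cite[Th.~2.1]{KOZ} treated an arbitrary commutative ring $B$ which
contains $n$ operators whose characteristic divisors have no common point, with
no constancy assumption on the symbols. They showed that $B$ is finitely
generated, and that $\Spec B$ is the complement of an ample unirational divisor
$C$ in a projective variety $X$. They also expressed the index $(C^n)$ through
the rank of a natural sheaf $\cl$ on $X$. These data were studied further in
\cite{KZ}, and the theorem is restated in \cite{Zh2}. We know of no proof of
the full statement that differs from the original one.

The original proof has four separate stages.
\begin{enumerate}
\item[1)] The ring $\gr B$ is embedded in $k[\xi_1,\ldots,\xi_n]$. For this one
shows that a Jacobian matrix is invertible over a ring of iterated Laurent
series, and computes Poisson brackets modulo a power of the maximal ideal.
\item[2)] Generators are lifted from $\gr B$ to $B$ and to its Rees ring, and
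$\dim B$ is found from transcendence degrees. A similar lifting is done for the
module which defines $\cl$.
\item[3)] A Veronese subring generated in degree one is chosen. With its help
one embeds $X$ and checks on affine charts that a multiple of $C$ is Cartier.
\item[4)] The index $(C^n)$ is obtained from Serre's vanishing theorem, the
comparison of a graded module with the sections of its sheaf, and the
asymptotic Riemann--Roch theorem.
\end{enumerate}

Our aim is to replace these stages by one observation. We may assume that the
given operators $P_1,\ldots,P_n$ have the same order $d$. Then $B$ acts
faithfully on a free module of rank $d^n$ over $k[P_1,\ldots,P_n]$, and the
same is true of the Rees rings. So the Rees ring of $B$ consists of matrices
over a polynomial ring, and is therefore finite over that ring. Stages 1) and
2) follow at once. The same finiteness says that $X$ is a finite cover of
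$\PP^n$, with $C$ lying over the hyperplane at infinity, and this settles 3)
and 4). Poisson brackets, Jacobians, Veronese subrings and sheaf cohomology do
not appear. In their place we use two textbook facts: $n$ forms in $n$
variables without a common zero are a regular sequence, and the pull-back of a
hyperplane to a finite cover is ample of degree equal to that of the cover.

The ingredients have the following origins. The definitions of $X$, $C$, $\cl$
and the description of $\co_{X,C}$ by the order valuation are taken from
\cite{KOZ}. For $n=1$ it is classical to represent an operator commuting with
$P$ by a matrix depending polynomially on the eigenvalue of $P$ (see
\cite{BC}, \cite{Kr}), and the finiteness of the centralizer over $k[P]$ can be
found in \cite{Am}. For any $n$, Braverman, Etingof and Gaitsgory
\cite[2.2, 4.3]{BEG} prove that the centralizer becomes finite over the
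\emph{field} $k(P_1,\ldots,P_n)$, by viewing it as an algebra of endomorphisms.
Our key step is a version of this idea over the polynomial ring which keeps
track of orders. Chalykh, Etingof and Oblomkov \cite[Sec.~3]{CEO} use a
homogeneous basis of the polynomial ring over the ring of (constant) symbols to
turn the eigenvalue problem into a first order system. We use the same basis.
No result of these papers is assumed below.

In section \ref{prelim} we fix the notation and prove two elementary lemmas.
In section \ref{geom} we state and prove the theorem.

Throughout, $k$ is a field of characteristic zero, not necessarily
algebraically closed. A variety is an integral separated scheme of finite type
over $k$.

\section{Preliminary constructions}
\label{prelim}

\subsection{Generalities}

Put $R=k[[x_1,\ldots,x_n]]$ and
$D=R[\partial_1,\ldots,\partial_n]\subset\End_k(R)$. Let $D_m$ be the space of
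operators of order at most $m$. The associated graded ring is
$\gr D=R[\xi]$, where $\xi=(\xi_1,\ldots,\xi_n)$. We write
$\sigma(Q)\in R[\xi]$ for the principal symbol of an operator $Q\neq 0$. Since
$R[\xi]$ is a domain, so is $D$, and $\ord(QQ')=\ord Q+\ord Q'$. Setting $x=0$
gives a homomorphism of graded rings
$$
\varepsilon:\gr D\longrightarrow \gr D/(x_1,\ldots,x_n)=k[\xi].
$$

A commutative $k$-subalgebra $B\subset D$ is filtered by the spaces
$B_m=B\cap D_m$, and $\gr B\subset\gr D$. Its Rees ring is
$\tilde B=\bigoplus_{m\ge0}B_ms^m\subset B[s]$, graded by the powers of $s$.
We have
$$
\tilde B/(s)=\gr B,\qquad \tilde B/(s-1)=\tilde B_{(s)}=B,
$$
where the subscript $(s)$ means the degree zero part of the localization by the
powers of $s$.

\subsection{Characteristic divisors}

The characteristic divisor of an operator $P$ is the zero scheme of $\sigma(P)$
in $\Proj\gr D=\Spec R\times\PP^{n-1}$. Suppose that the characteristic
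divisors of $P_1,\ldots,P_n$ have no common point. Looking at the fibre $x=0$,
we see that the forms $\varepsilon(\sigma(P_i))$ have no common zero in
$\PP^{n-1}(\bar k)$. This will be used through the following classical lemma.

\begin{lemma}
\label{basis}
Let $p_1,\ldots,p_n\in k[\xi]$ be forms of degree $d>0$ with no common zero in
$\PP^{n-1}(\bar k)$, and let $N=d^n$. There are forms $e_1,\ldots,e_N$ such
that the products $e_jp^\alpha=e_jp_1^{\alpha_1}\cdots p_n^{\alpha_n}$, where
$1\le j\le N$ and $\alpha\in\ZZ_{\ge0}^n$, are a $k$-basis of $k[\xi]$. In
particular, the $p_i$ are algebraically independent.
\end{lemma}

\begin{proof}
By the Nullstellensatz, $k[\xi]/(p_1,\ldots,p_n)$ is finite-dimensional. So the
$p_i$ are a homogeneous system of parameters of a polynomial ring, and hence a
regular sequence \cite[Th.~17.4, 17.7]{Mat}. The quotient therefore has Hilbert
series $h(t)=(1-t^d)^n/(1-t)^n=(1+t+\cdots+t^{d-1})^n$ and dimension $h(1)=N$.
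Choose forms $e_1,\ldots,e_N$ which represent a basis of it. By induction on
the degree, the products $e_jp^\alpha$ span $k[\xi]$. Counted by degree, they
have the generating function $h(t)/(1-t^d)^n=(1-t)^{-n}$. This is the Hilbert
series of $k[\xi]$, so they are a basis.
\end{proof}

\subsection{Spectral module}

Consider the right $D$-module $L=D/(x_1D+\cdots+x_nD)$, and denote the action
by $f\circ Q$. We identify $L$ with $k[\xi]$ by sending
$\sum q_\alpha(x)\partial^\alpha$ to $\sum q_\alpha(0)\xi^\alpha$. The image
$L_m$ of $D_m$ is then the space of polynomials of degree at most $m$. Since
$\sigma(\partial^\alpha Q)=\xi^\alpha\sigma(Q)$, we have
\begin{equation}
\label{lead}
f\circ Q\equiv f\cdot\varepsilon(\sigma(Q)) \pmod{L_{m+\ord Q-1}}
\qquad\text{for } f\in L_m,\ Q\ne0 .
\end{equation}
The Rees module $\tilde L=\bigoplus_{m\ge0}L_ms^m\subset L[s]$ is a graded
$\tilde B$-module, and $\tilde L_{(s)}=L$.

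\begin{lemma}
\label{faithful}
The $D$-module $L$ and the $\tilde B$-module $\tilde L$ are faithful.
\end{lemma}

\begin{proof}
If $L\circ Q=0$, then $\partial^\alpha Q\in x_1D+\cdots+x_nD$ for all $\alpha$.
So for every $g\in R$ all derivatives of the series $Q(g)$ vanish at the
origin. In characteristic zero this gives $Q(g)=0$, and thus $Q=0$. If
$\sum b_ms^m$ annihilates $\tilde L$, apply it to homogeneous elements and
compare powers of $s$: each $b_m$ annihilates $L$, so it is zero.
\end{proof}

\section{Geometry of commutative rings of PDOs}
\label{geom}

\subsection{Finite morphisms and divisors}

Two standard facts from algebraic geometry will be needed.
\begin{enumerate}
\item[(a)] Let $S\subset S'$ be a finite extension of finitely generated,
non-negatively graded integral $k$-algebras. It induces a finite surjective
morphism $\Proj S'\to\Proj S$, given on the standard affine charts by the
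finite extensions $S_{(f)}\subset S'_{(f)}$. A finitely generated graded
$S$-module defines a coherent sheaf on $\Proj S$. (See \cite[\S\S 2.7,
2.8]{EGA}.)
\item[(b)] Let $\pi:X\to\PP^n$ be a finite surjective morphism of varieties,
and let $H$ be a hyperplane. Then $\pi^*H$ is an ample Cartier divisor
\cite[Ch.~III, Ex.~5.7]{Ha}, so $X$ is projective. By the projection formula
\cite[Prop.~2.3(c)]{Fu}, the self-intersection index $((\pi^*H)^n)$ equals
$[k(X):k(\PP^n)]$.
\end{enumerate}

\begin{defin}
\label{index}
Let $X$ be a projective variety of dimension $n$, and let $C$ be an integral
Weil divisor which does not lie in its singular locus. The divisor $C$ is
called \emph{$\QQ$-Cartier} if $lC$ is the cycle of an effective Cartier
divisor $E$ for some $l>0$, and \emph{ample} if $E$ can be chosen ample. One
puts $(C^n)=(E^n)/l^n$.
\end{defin}

This is the definition used in \cite{KOZ}. The number $(C^n)$ is independent of
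the choices, since intersection indices of Cartier divisors are multilinear and
depend only on their cycles \cite[\S 2.4]{Fu}.

\subsection{The main theorem}

\begin{theo}[{\cite[Th.~2.1]{KOZ}}]
\label{main}
Let $B\subset D$ be a commutative $k$-subalgebra. Suppose that it contains
operators $P_1,\ldots,P_n$ of positive order whose characteristic divisors have
no common point. Then $\varepsilon$ is injective on $\gr B$, and the following
statements hold.
\begin{enumerate}
\item The $\gr B$-module $k[\xi]$ is finitely generated.
\item Both $B$ and $\gr B$ are integral $k$-algebras of finite type and of
Krull dimension $n$.
\item $X=\Proj\tilde B$ is a projective variety of dimension $n$ which contains
$U=\Spec B$ as an open subset. The boundary $C=X\setminus U$ is an integral
Weil divisor which does not lie in the singular locus of $X$. It is
unirational, $\QQ$-Cartier and ample.
\item The $B$-module $L$ is finitely generated. The sheaf $\cl$ on $X$ defined
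by $\tilde L$ is a coherent torsion free extension of the sheaf on $U$ defined
by $L$, and
$$
(C^n)=\frac{\delta^n}{\rk\cl},\qquad\text{where}\quad
\delta=\gcd\{m\ge1\mid B_m\ne B_{m-1}\}.
$$
\end{enumerate}
\end{theo}

\begin{proof}
Replacing the $P_i$ by their powers preserves the hypothesis, so we assume that
they all have the same order $d$. Put $p_i=\varepsilon(\sigma(P_i))$, take the
forms $e_1,\ldots,e_N$ from lemma \ref{basis}, and set
$$
A=k[P_1,\ldots,P_n]\subset B,\qquad
\tilde A=k[s,P_1s^d,\ldots,P_ns^d]\subset\tilde B .
$$
By \eqref{lead}, the leading form of $e_j\circ P^\alpha$ is $e_jp^\alpha$.
Hence, for every $m$, the elements $e_j\circ P^\alpha$ with
$\deg e_j+d|\alpha|\le m$ are a basis of $L_m$. This means that $A$ and
$\tilde A$ are polynomial rings in the indicated generators, that $L$ is a free
$A$-module with basis $e_j$, and that $\tilde L$ is a free $\tilde A$-module
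with basis $e_js^{\deg e_j}$. The ring $\tilde B$ commutes with $\tilde A$, so
lemma \ref{faithful} gives an $\tilde A$-linear embedding
$$
\tilde B\hookrightarrow\End_{\tilde A}(\tilde L)\simeq\Mat_N(\tilde A).
$$
Since $\tilde A$ is Noetherian, we conclude that
\begin{equation}
\label{finite}
\tilde B\ \text{ is a finitely generated $\tilde A$-module.}
\end{equation}

\smallskip
\emph{Items 1 and 2, and the injectivity.}
Put $s=1$ and $s=0$ in \eqref{finite}. We find that the domain $B\subset D$ is
finite over $A$, and that the domain $\gr B\subset\gr D$ is finite over
$k[\sigma(P_1),\ldots,\sigma(P_n)]$. The $\sigma(P_i)$ are algebraically
independent, because their images $p_i$ are. So both base rings are polynomial
rings in $n$ variables, which proves item 2.

The ring $\varepsilon(\gr B)$ contains all the $p_i$, so the $e_j$ generate
$k[\xi]$ over it. This proves item 1 and shows that
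$\dim\varepsilon(\gr B)=n$. A proper quotient of the $n$-dimensional domain
$\gr B$ has smaller dimension. Hence $\varepsilon$ is injective on $\gr B$.

\smallskip
\emph{Item 3.}
The scheme $X=\Proj\tilde B$ and its closed subscheme
$C=\{s=0\}=\Proj\gr B$ are varieties, and
$X\setminus C=\Spec\tilde B_{(s)}=U$. Apply (a) to the extensions
$$
\gr B\subset k[\xi],\qquad k[s^d,P_1s^d,\ldots,P_ns^d]\subset\tilde B,
$$
which are finite by item 1 and by \eqref{finite}. We obtain finite surjective
morphisms
$$
\PP^{n-1}\longrightarrow C,\qquad
\pi=(s^d:P_1s^d:\ldots:P_ns^d):X\longrightarrow\PP^n .
$$
The first one shows that $C$ is unirational of dimension $n-1$. The second one
shows, by (b), that $X$ is projective of dimension $n$. Moreover, if $H$ is the
hyperplane where the first coordinate vanishes, then $E=\pi^*H$ is an ample
effective Cartier divisor with support $C$.

It remains to look at the generic point of $C$. Let $K=\Quot B=k(X)$. For
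$b\in B_m$, the element $bs^m$ lies outside the ideal $(s)$ exactly when
$\ord b=m$. Therefore
$$
\co_{X,C}=\{a/b\in K\mid a,b\in B,\ b\neq 0,\ \ord a\le\ord b\}.
$$
This is the ring of the valuation $v(a/b)=(\ord b-\ord a)/\delta$, whose value
group is $\ZZ$ by the definition of $\delta$. So $\co_{X,C}$ is regular, and
$C$ does not lie in the singular locus. At the generic point of $C$ the divisor
$E$ has the equation $s^d/(P_1s^d)=1/P_1$, and $v(1/P_1)=d/\delta$. Thus the
cycle of $E$ is $(d/\delta)C$, and $C$ is an ample $\QQ$-Cartier divisor.

\smallskip
\emph{Item 4.}
The modules $L$ and $\tilde L$ are finitely generated already over $A$ and
$\tilde A$. So $\cl$ is coherent, and $\cl(U)=\tilde L_{(s)}=L$. For non-zero
$b\in B$ we have $\varepsilon(\sigma(b))\ne0$, so $f\circ b\neq0$ for all
non-zero $f\in L$ by \eqref{lead}. Hence $L$ is torsion free, and so are
$\tilde L\subset L[s]$ and $\cl$.

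Let $F=\Quot A=k(\PP^n)$. The domain $B$ is finite over $A$, so
$B\otimes_AF=K$ and $L\otimes_AF=L\otimes_BK$. This vector space has dimension
$d^n$ over $F$ and dimension $\rk\cl$ over $K$. Hence $d^n=[K:F]\cdot\rk\cl$.
By definition \ref{index} and (b),
$$
(C^n)=\frac{(E^n)}{(d/\delta)^n}=\frac{\delta^n\,[K:F]}{d^n}
=\frac{\delta^n}{\rk\cl}.
$$
This completes the proof.
\end{proof}

\begin{nt}
The triple $(X,C,\cl)$ is the same as the one constructed in \cite{KOZ}, and it
depends only on the ring $B\subset D$. The choice of the operators $P_i$
affects only the auxiliary morphism $\pi$ and the divisor $E$.
\end{nt}

\begin{nt}
The basis used in the proof also describes $\pi_*\cl$. Put
$c_j=\lceil(\deg e_j)/d\rceil$. The elements $e_j\circ P^\alpha$ with
$c_j+|\alpha|\le m$ are a basis of $L_{md}$, whence
$\pi_*\cl\simeq\bigoplus_{j=1}^N\co_{\PP^n}(-c_j)$. So for any closed point
$z\in X$, a regular system of parameters at $\pi(z)$ is a regular sequence on
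$\cl_z$, and $\cl$ is a Cohen--Macaulay sheaf. For $n=2$ this property was
established by Kurke and Zheglov \cite[Sec.~3]{KZ}.
\end{nt}

\end{document}
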